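\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\OO}{\mathcal{O}^{\mathrm{top}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kos}{/\!\!/}
\newcommand{\Tmf}{\mathrm{Tmf}}
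\newcommand{\mellc}{M_{\overline{ell}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A rational criterion for affineness in chromatic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XX$ be an even periodic refinement of a noetherian Deligne--Mumford
stack $X$ that is flat over the moduli stack of formal groups. Mathew and Meier
gave a sufficient condition for quasi-coherent sheaves on $\XX$ to be the same
as modules over its global sections. We give a necessary and sufficient
condition. It is a positivity property of the line bundle $\omega$ on the
generic fiber $X_\Q$, so it involves neither the primes nor the choice of
refinement. We also remove all finiteness and height hypotheses from the
theorem of Mathew and Meier, and we give applications to Galois extensions of
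ring spectra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Serre's criterion, a noetherian scheme $X$ is affine exactly when taking
global sections identifies quasi-coherent sheaves on $X$ with modules over a
ring. The derived version of this property asks that $\mathcal{O}_X$ generate
the derived category. It holds for more schemes, for instance for the
quasi-affine ones. The schemes that have it were determined recently, as a
special case of the following result.

\begin{thm}[Ito--Olander {\cite[Theorem 1.2]{IO}}]
The tensor powers of a line bundle $\mathcal{L}$ on a noetherian scheme $X$
generate the derived category if and only if every integral closed subscheme
$Z\subset X$ carries a section $f$ of some $\mathcal{L}^k$, $k\in\Z$, whose
non-vanishing locus $Z_f$ is nonempty and affine.
\end{thm}

This paper answers the corresponding question in chromatic homotopy theory. Let
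$X$ be a Deligne--Mumford stack with a flat map to the moduli stack $M_{FG}$ of
formal groups. An \emph{even periodic refinement} $\XX=(X,\OO)$ lifts the
resulting Landweber exact homology theories on the affine \'etale site of $X$
to a sheaf of $E_\infty$-rings. We put $\omega=\pi_2\OO$. The derived stack
$\XX$ is \emph{$0$-affine} if
\[ \Gamma\colon \QCoh(\XX)\to \Mod(\Gamma(\XX,\OO)) \]
is an equivalence.

Mathew and Meier \cite[Theorem 4.1]{MM} proved that $\XX$ is $0$-affine if $X$
is noetherian and separated and $X\to M_{FG}$ is quasi-affine. This covers the
derived moduli stacks of elliptic curves. Balderrama, Davies and Linskens
\cite[Theorem A]{BDL} extended the result to complex-periodic stacks of bounded
height, which need be neither Deligne--Mumford nor flat. They also showed that
quasi-affineness of the map can be weakened to a categorical condition,
universal $0$-affineness. These are sufficient conditions, and they concern all
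primes and heights. We show that there is a necessary and sufficient condition
and that it can be read off in characteristic zero, where $M_{FG}$ is just
$B\Gm$.

\begin{definition}\label{def:pa}
A line bundle $\omega$ on a noetherian Deligne--Mumford stack is
\emph{piecewise ample} if every integral closed substack $Z$ carries a section
$f$ of some $\omega^k$, $k\in\Z$, such that $Z_f$ is nonempty and the map
$Z_f\to B\Gm$ classifying $\omega$ is affine.
\end{definition}

On a scheme this is the condition of Ito and Olander. On a stack it also forces
automorphism groups to act faithfully on $\omega$.

\begin{mthm}
Let $X$ be a noetherian Deligne--Mumford stack with separated diagonal, flat
over $M_{FG}$, and let $\XX$ be an even periodic refinement of $X$. The
following are equivalent:
\begin{enumerate}
\item $\XX$ is $0$-affine.
\item The rationalization $\XX_\Q$ is $0$-affine.
\item The line bundle $\omega$ is piecewise ample on $X_\Q$.
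\end{enumerate}
When they hold, the map $X\to M_{FG}$ is representable.
\end{mthm}

The stack $X$ itself need not be separated. In particular, quasi-affineness of
$X\to M_{FG}$ only has to be checked over $\Q$, and even there it is not
necessary (Example~\ref{ex:toric}). The theorem also shows that $0$-affineness
does not depend on the refinement. This is not formal: whether $\Gamma$
preserves colimits does depend on the refinement (Example~\ref{ex:sphere}). For
finite quotients we obtain the following.

\begin{thm}
Let a finite group $G$ act on an even periodic, Landweber exact
$E_\infty$-ring $R$ with $\pi_0R$ noetherian. Then $R^{hG}\to R$ is a faithful
$G$-Galois extension if and only if $G$ acts freely on
$\Spec(\pi_*R\otimes\Q)$.
\end{thm}

We do not have an algebraic criterion for non-noetherian stacks. We do prove
that the theorem of \cite{MM} holds for them, and without the bound on the
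height that is required in \cite{BDL}.

\begin{thm}
Let $X$ be any Deligne--Mumford stack with a flat, quasi-affine map to
$M_{FG}$. Then every even periodic refinement of $X$ is $0$-affine.
\end{thm}

The non-flat and non-Deligne--Mumford stacks of \cite{BDL} are outside the scope
of this paper.

Section~\ref{sec:prelim} collects the facts about derived stacks that we need.
In Section~\ref{sec:rational} we prove that (2) and (3) are equivalent. The
method is to kill homotopy classes by attaching $E_\infty$-cells, and it comes
from Mathew's work on rational residue fields \cite{Mat17}. In
Section~\ref{sec:chromatic} we prove that (1) and (2) are equivalent. There,
power operations show that an automorphism acting trivially on the formal group
persists to characteristic zero, and the chromatic Nullstellensatz of Burklund,
Schlank and Yuan \cite{BSY} does the same for points that global sections fail
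to separate. Section~\ref{sec:applications} contains the applications and
examples.

Throughout, Deligne--Mumford stacks are quasi-compact, with quasi-compact and
separated diagonal. A map from an affine scheme to such a stack is
quasi-affine. Rings and algebras in spectra are $E_\infty$, and $\otimes$ is the
smash product.

\section{Derived stacks and their sections}\label{sec:prelim}

We use the framework of \cite[\S2]{MM}. Fix a Deligne--Mumford stack $X$, flat
over $M_{FG}$, and an even periodic refinement $\XX$. Put $A=\Gamma(\XX,\OO)$.

\subsection{Global sections}
The stack $\XX$ is $0$-affine if and only if $\Gamma$ preserves colimits and is
conservative \cite[Corollary 3.7]{MM}. If $\Gamma$ preserves colimits, then
$\Gamma(\FF\otimes_AM)\simeq\Gamma(\FF)\otimes_AM$ for every $A$-module $M$.
Pushforward along a quasi-affine morphism is conservative, preserves colimits
and satisfies base change \cite[\S2.5]{SAG}. So $0$-affineness passes from the
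target of such a morphism to its source.

A \emph{chart} is an \'etale surjection $q\colon\Spec R\to\XX$ on which $\omega$
is trivial. If $\XX$ is $0$-affine and $M$ is an $R$-module, then
\begin{equation}\label{eq:push}
\OO\otimes_AM\simeq q_*M,
\end{equation}
since both sides have global sections $M$.

Let $T=\Spec_X\bigl(\bigoplus_{k\in\Z}\omega^k\bigr)$ be the $\Gm$-torsor of
$\omega$. A stack $Y$ over $X$ is \emph{affine over $B\Gm$} if $T\times_XY$ is
an affine scheme. We will use Chevalley's theorem in the form
\cite[Theorem 8.1]{Rydh}: an algebraic space that receives a finite surjection
from an affine scheme is affine. In particular, being affine over $B\Gm$ is
unaffected by nilpotent thickenings.

Cohomology of quasi-coherent sheaves on our stacks commutes with filtered
colimits. Hence, for a quasi-coherent sheaf $\MM$ on $Y$ and
$f\in H^0(Y,\omega^k)$,
\begin{equation}\label{eq:loc}
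H^s(Y,\MM\otimes\omega^*)[1/f]\cong H^s(Y_f,\MM\otimes\omega^*).
\end{equation}
If $Y_f$ is affine over $B\Gm$, the right side vanishes for $s>0$, and it
vanishes for $s=0$ only if $\MM|_{Y_f}=0$.

A quasi-compact, quasi-separated algebraic space has finite cohomological
dimension \cite[Tag 072B]{Stacks}. So does $Y$ whenever $T\times_XY$ is such a
space, since the cohomology of $\MM$ is a summand of that of its pullback.

\subsection{Sheaves of algebras}
For an algebra $\CC$ in $\QCoh(\XX)$, put $Y(\CC)=\Spec_X\pi_0\CC$. For
instance, if $R$ is even periodic and Landweber exact, then
\begin{equation}\label{eq:isom}
Y(\OO\otimes R)=X\times_{M_{FG}}\Spec\pi_0R
\end{equation}
by \cite[Proposition 2.4]{MM}. The homotopy sheaves of a $\CC$-module $\GG$ are
quasi-coherent sheaves on $Y(\CC)$, and the descent spectral sequence reads
\[ H^s(Y(\CC),\pi_t\GG)\Rightarrow\pi_{t-s}\Gamma(\GG). \]
If $Y(\CC)$ has finite cohomological dimension, this has a horizontal vanishing
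line at $E_2$, and so $\Gamma$ preserves colimits of $\CC$-modules. The next
lemma is a variant of \cite[Proposition 3.24]{MM}.

\begin{lemma}\label{lem:invert}
Suppose that $Y=Y(\CC)$ has finite cohomological dimension. Let
$f\in H^0(Y,\omega^k)$ be such that $Y_f$ is affine over $B\Gm$. Then a power of
$f$ lifts to a class $a\in\pi_*\Gamma(\CC)$, and $\GG[1/a]=0$ for every
$\CC$-module $\GG$ with $\Gamma(\GG)=0$.
\end{lemma}

\begin{proof}
The descent spectral sequence of $\CC$ is multiplicative. By \eqref{eq:loc},
every class of positive filtration is killed by a power of $f$. If $f^m$
survives to $E_r$, it follows that
$d_r(f^{mj})=jf^{m(j-1)}d_r(f^m)$ is zero for large $j$. Only finitely many
$d_r$ can be nonzero, so a power of $f$ is a permanent cycle.

Now $\Gamma(\GG[1/a])=\Gamma(\GG)[1/a]=0$. By \eqref{eq:loc}, the spectral
sequence of $\GG[1/a]$ is concentrated on the line $s=0$. That line therefore
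vanishes, and so does $\GG[1/a]$.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $Y=Y(\CC)$ is an algebraic space, and that the homotopy sheaves of
a $\CC$-module $\GG$ are supported on finitely many closed points. Then
$\pi_*\Gamma(\GG)$ is a direct sum of nonzero $\pi_*\Gamma(\CC)$-modules, one
for each point of the support.
\end{lemma}

\begin{proof}
Each $\pi_t\GG$ is a filtered union of subsheaves of finite type. Such a
subsheaf lives on a closed subspace of $Y$ whose underlying topological space
is finite and discrete, and which is therefore an affine scheme. So $\pi_t\GG$
has no higher cohomology and splits according to the points of its support, and
each nonzero summand has a nonzero section.
\end{proof}

\subsection{Local structure}
Let $x$ be a geometric point of $X$, and let $R_x$ be the stalk of $\OO$ at $x$.
It is even periodic and Landweber exact, and $\pi_0R_x$ is the strictly
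henselian local ring of $X$ at $x$. The finite group $\Aut(x)$ acts on $R_x$,
and the induced action on the residue field is trivial.

\begin{lemma}\label{lem:local}
For every subgroup $H\subset\Aut(x)$, the map $[\Spec\pi_0R_x/H]\to X$ is
representable and quasi-affine.
\end{lemma}

\begin{proof}
Let $1\neq g\in H$. The fixed scheme of $g$ is closed in a local scheme, so it
is connected. Over it, $g$ defines a section of the inertia stack of $X$, which
is unramified and separated over $X$. The locus where this section is the
identity is open and closed and misses the closed point, so it is empty. This
proves representability. The base change of the map to an affine scheme is the
quotient of a quasi-affine scheme by a free action of $H$, so it is
quasi-affine.
\end{proof}

\section{Affineness results in characteristic zero}\label{sec:rational}

In this section $X$ is noetherian and defined over $\Q$. We prove:

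\begin{theorem}\label{thm:rational}
The stack $\XX$ is $0$-affine if and only if $\omega$ is piecewise ample.
\end{theorem}

For a scheme with the split refinement $\bigoplus_k\Sigma^{2k}\omega^k$, this is
the theorem of Ito and Olander. In general, sections of $\omega^k$ need not lift
to $\pi_*A$, and closed substacks need not carry derived structures. We use the
following algebras as a substitute for closed substacks.

\subsection{Killing homotopy classes}
Let $B$ be a rational ring and $a\in\pi_*B$ a class of even degree. Attaching an
$E_\infty$-cell along $a$ gives a $B$-algebra $B\kos a$ whose underlying module
is the cofiber of $a$ \cite[\S2.1]{Mat17}. We call an $A$-algebra $B$
\emph{elementary} if it is obtained from $A$ by finitely many such steps. Then
$B$ is a perfect $A$-module, so $\Gamma(\OO\otimes_AB)=B$, and
\[ Y_B=Y(\OO\otimes_AB) \]
is finite over $X$. We write $S_B\subset X$ for its image, a reduced closed
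substack.

We also need three known results. A rational ring $R$ is \emph{noetherian} if
$\pi_{\mathrm{even}}R$ is noetherian and $\pi_{\mathrm{odd}}R$ is finitely
generated over it. By a \emph{periodic field} we mean an even periodic ring
whose $\pi_0$ is a field.

\begin{theorem}\label{thm:known}
Let $R$ be a nonzero rational ring.
\begin{enumerate}
\item \cite[\S5]{BSY} The ring $R$ maps to a periodic field.
\item \cite[Theorem 1.2]{Mat17} If $R$ is noetherian with a unit in degree two,
then each prime of $\pi_0R$ is the kernel on $\pi_0$ of a map to a periodic
field.
\item \cite[Theorem 1.5]{Mat17} If $R$ is noetherian, then its Galois group,
which classifies faithful Galois extensions, is the \'etale fundamental group
of $[\Spec\pi_{\mathrm{even}}R/\Gm]$.
\end{enumerate}
\end{theorem}

\subsection{Sufficiency}

\begin{proposition}\label{prop:suff}
If $\omega$ is piecewise ample, then $\XX$ is $0$-affine.
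\end{proposition}

\begin{proof}
Every point of $X$ is the generic point of its closure, so its automorphisms act
faithfully on $\omega$. Thus $T$ is an algebraic space, $X$ has finite
cohomological dimension, and $\Gamma$ preserves colimits.

Suppose that $\FF\neq0$ and $\Gamma(\FF)=0$. Among the elementary algebras $B$
with $\FF\otimes_AB\ne0$, choose one for which $S=S_B$ is minimal. We will find
one with smaller $S_B$.

Let $Z$ be an irreducible component of $S$, and choose a section $f_1$ on $Z$ as
in Definition~\ref{def:pa}. The ideal $J\subset\mathcal{O}_S$ of the union of
the other components is also a nonzero ideal of $\mathcal{O}_Z$. By
\eqref{eq:loc}, some $J\otimes\omega^j$ has a nonzero section $h$. Then
$f_0=f_1h$ is a section of a power of $\omega$ on $S$, and $S_{f_0}$ is nonempty
and affine over $B\Gm$.

Pull $f_0$ back to $(Y_B)_{\mathrm{red}}$, which is finite over $S$. We claim
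that a power of this section lifts to $Y_B$. It suffices to treat a square-zero
thickening $W\subset W'$ with ideal $I$, and a section $f$ on $W$ with $W_f$
affine over $B\Gm$. The boundary map
$\partial\colon H^0(W,\omega^*)\to H^1(W,I\otimes\omega^*)$ is a derivation, and
its target is $f$-power torsion by \eqref{eq:loc}. So
$\partial(f^m)=mf^{m-1}\partial f$ vanishes for large $m$, which proves the
claim.

Lemma~\ref{lem:invert} now gives a class $a\in\pi_*B$ of even degree such that
$(\FF\otimes_AB)[1/a]=0$, and whose non-vanishing locus on $Y_B$ is the preimage
of $S_{f_0}$. Since $\FF\otimes_AB$ is nonzero, $a$ cannot act invertibly on it.
Hence $\FF\otimes_A(B\kos a)\ne0$. But $S_{B\kos a}\subset S\smallsetminus
S_{f_0}$, which contradicts minimality.
\end{proof}

\subsection{Necessity}
We first deal with automorphisms.

\begin{proposition}\label{prop:faithful}
If $\XX$ is $0$-affine, then $\Aut(x)$ acts faithfully on $\omega_x$ for every
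geometric point $x$.
\end{proposition}

\begin{proof}
Let $H$ be the kernel of the action, and put $R=R_x$. By Lemma~\ref{lem:local},
the derived stack $[\Spec R/H]$ is $0$-affine. So $R^{hH}\to R$ is a faithful
$H$-Galois extension \cite[Theorem 5.8]{MM}. Since $R$ is rational,
$\pi_*R^{hH}=(\pi_*R)^H$. The average over $H$ of a unit in $\pi_2R$ is an
invariant unit, because $H$ acts trivially on $\omega_x$. The ring $(\pi_0R)^H$
is noetherian and strictly henselian. By Theorem~\ref{thm:known}(3) the
extension splits, so $R\simeq\prod_HR^{hH}$. As $\pi_0R$ is local, $H$ is
trivial.
\end{proof}

The first of the next two lemmas descends sections along finite covers; compare
\cite[Corollary 1.3]{IO}. The second is a form of the uniqueness of residue
fields in \cite{Mat17}.

\begin{lemma}\label{lem:trace}
Let $Z\subset X$ be an integral closed substack, and let $V\subset Z$ be a
nonempty open substack that is affine over $B\Gm$, with complement $D$. Let
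$\pi\colon Z'\to Z$ be a finite surjection with $Z'$ integral. If a nonzero
section $s$ of a power of $\omega$ on $Z'$ vanishes at all points over $D$, then
a nonzero section of a power of $\omega$ on $Z$ vanishes at all points of $D$.
\end{lemma}

\begin{proof}
Choose a nonempty open $V_1\subset V$ over which $\pi$ is locally free. Let
$j\colon V_1\to Z$ be the inclusion and $I$ the ideal of $Z\smallsetminus V_1$.
The trace is a map
$\Tr\colon\pi_*\mathcal{O}_{Z'}\to j_*\mathcal{O}_{V_1}$. Its image is coherent
and agrees with $I$ over $V_1$, so $\Tr(I^m\pi_*\mathcal{O}_{Z'})\subset I$ for
some $m$.

The substack $Z'_s=(\pi^{-1}V)_s$ is nonempty and affine over $B\Gm$. By
\eqref{eq:loc}, some $I^m\mathcal{O}_{Z'}\otimes\omega^l$ has a nonzero section
$h$. For each $i\geq1$, the trace $\Tr(h^i)$ is a section of
$I\otimes\omega^{li}$ on $Z$. If all of these vanished, then $h$ would be
nilpotent over $V_1$ by Newton's identities, since the characteristic is zero.
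This is impossible, as $Z'$ is integral.
\end{proof}

\begin{lemma}\label{lem:tor}
Let $A'$ be a rational ring such that $\pi_{\mathrm{even}}A'$ is a graded field.
If $\Lambda$ and $\Lambda'$ are periodic fields under $A'$, then
$\Lambda\otimes_{A'}\Lambda'\neq0$.
\end{lemma}

\begin{proof}
Put $K=\pi_{\mathrm{even}}A'$ and $W=\pi_{\mathrm{odd}}A'$. A product of two odd
classes is a nilpotent element of $K$, so $W^2=0$. Also $W$ acts as zero on
$\pi_*\Lambda$ and $\pi_*\Lambda'$, for reasons of parity. The normalized bar
complex over $K$ therefore has zero differential, and
\[ \mathrm{Tor}_s^{\pi_*A'}(\pi_*\Lambda,\pi_*\Lambda')\cong
\pi_*\Lambda\otimes_KW^{\otimes_K s}\otimes_K\pi_*\Lambda'. \]
These groups lie in even total degree, so the K\"unneth spectral sequence
degenerates. The term with $s=0$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By Proposition~\ref{prop:suff}, it remains to prove necessity. Let $\XX$ be
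$0$-affine, and let $Z\subset X$ be an integral closed substack with generic
point $\eta$. It has a nonempty open substack $V$ that is the quotient of an
affine scheme by a finite group \cite[6.1.1]{LMB}. By
Proposition~\ref{prop:faithful}, $T\times_XV$ is an algebraic space. It has a
finite cover by an affine scheme, so $V$ is affine over $B\Gm$. Put
$D=Z\smallsetminus V$. A nonzero section of a power of $\omega$ on $Z$ that
vanishes along $D$ is as required in Definition~\ref{def:pa}. We assume that
there is none and derive a contradiction.

\emph{Two disjoint algebras.} Choose an \'etale map $\Spec R\to\XX$, on which
$\omega$ is trivial, whose image contains $\eta$ and misses $D$.
Theorem~\ref{thm:known}(2) gives a periodic field $\Lambda$ under $R$ that lies
over $\eta$. Next choose a chart $q\colon\Spec R'\to\XX$ and generators
$b_1,\dots,b_r\in\pi_0R'$ of the ideal of $q^{-1}D$, and put
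$C=R'\kos(b_1,\dots,b_r)$. The sheaf $q_*C$ vanishes outside $D$. So
\eqref{eq:push} gives $R\otimes_AC=0$, and hence
\begin{equation}\label{eq:disjoint}
\Lambda\otimes_AC=0.
\end{equation}

\emph{A factorization of $A\to\Lambda$.} Starting from $A$, attach cells to kill
all classes of even degree that map to zero in $\Lambda$. Extend the map to
$\Lambda$ by choosing nullhomotopies, and repeat countably many times. The
colimit $B_\infty$ has the property that $\pi_{\mathrm{even}}B_\infty$ injects
into $\pi_*\Lambda$. Let $A'$ be obtained from $B_\infty$ by inverting all
nonzero homogeneous classes of even degree. Then $A\to\Lambda$ factors through
$A'$, and $\pi_{\mathrm{even}}A'$ is a graded field. The algebra $B_\infty$ is
the filtered colimit of its finite cell subalgebras $B$, which are elementary.
So $A'$ is a filtered colimit of algebras $B[1/s]$, where $s\in\pi_*B$ has even
degree and nonzero image in $\pi_*\Lambda$.

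\emph{The algebra $C\otimes_AA'$ is nonzero.} Fix such a pair $(B,s)$. The map
$R\otimes_AB\to\Lambda$ defines a point of $Y_B$ over $\eta$. Its reduced
closure $Z'$ is finite and surjective over $Z$, and $s$ restricts to a nonzero
section on $Z'$. By Lemma~\ref{lem:trace} and our assumption, there is a point
of $Z'$ over $D$ at which $s$ does not vanish. Hence $b_1,\dots,b_r$ lie in a
common prime of $\pi_0M$, where $M=(R'\otimes_AB)[1/s]$. The ring $M$ is
noetherian. Localizing at that prime and applying Nakayama's lemma to one $b_i$
at a time, we find that
\[ C\otimes_AB[1/s]=M\kos(b_1,\dots,b_r) \]
is nonzero. A filtered colimit of nonzero rings is nonzero, so
$C\otimes_AA'\neq0$.

By Theorem~\ref{thm:known}(1), $C\otimes_AA'$ maps to a periodic field
$\Lambda'$. The ring $\Lambda\otimes_{A'}\Lambda'$ is nonzero by
Lemma~\ref{lem:tor}. It is also an algebra over $\Lambda\otimes_AC$, which
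contradicts \eqref{eq:disjoint}.
\end{proof}

\section{Affineness results at positive heights}\label{sec:chromatic}

We return to stacks over $\Z$. This section has two main results. The first,
together with Theorem~\ref{thm:rational}, gives the Main Theorem.

\begin{theorem}\label{thm:detect}
Let $X$ be noetherian. Then $\XX$ is $0$-affine if and only if $\XX_\Q$ is. In
that case $X\to M_{FG}$ is representable.
\end{theorem}

The second needs no noetherian hypothesis and allows points of infinite height.

\begin{theorem}\label{thm:general}
Suppose that $X\to M_{FG}$ is representable.
\begin{enumerate}
\item The functor $\Gamma$ preserves colimits.
\item If $X\to M_{FG}$ is quasi-affine, then $\XX$ is $0$-affine.
\item If $X\to M_{FG}$ is separated, then $\XX$ is $0$-affine if and only if
$\Gamma$ is conservative on $\OO\otimes H\Z$-modules.
\end{enumerate}
\end{theorem}

A stack that is quasi-affine over $M_{FG}$ is quasi-compact with quasi-affine
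diagonal, so our conventions impose no extra condition in (2). At a prime $p$ we
write $I_n=(p,v_1,\dots,v_{n-1})$.

\subsection{Power operations and automorphisms}
For $n\geq1$, the ring $\pi_0$ of a $K(n)$-local $E_\infty$-ring carries a
natural operation $\delta$ with $\delta(0)=\delta(1)=0$ and
\[ \delta(a+b)=\delta(a)+\delta(b)+\frac{a^p+b^p-(a+b)^p}{p}; \]
see Carmeli, Schlank and Yanovski \cite[Theorem 4.3.2]{CSY}. On integers,
$\delta(m)=(m-m^p)/p$, so $\delta$ lowers a positive $p$-adic valuation by one.
This is the mechanism behind the proofs of May's nilpotence conjecture in
\cite{MNN,CSY}. We apply it to fixed loci.

\begin{proposition}\label{prop:rep}
Suppose that the automorphisms of all geometric points of characteristic zero
act faithfully on $\omega$. Then the automorphisms of every geometric point $x$
of finite height act faithfully on the formal group at $x$.
\end{proposition}

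\begin{proof}
We may assume that $x$ has characteristic $p$ and height $n\ge1$. Suppose that
$1\neq g\in\Aut(x)$ acts trivially on the formal group. Put $R=R_x$, with
residue field $\kappa$, and $C=R\otimes R$. Let $\mu\colon C\to R$ be the
multiplication and put $\mu_g=\mu\circ(1\otimes g)$. We have
\[ \Spec\pi_0C=\Spec\pi_0R\times_{M_{FG}}\Spec\pi_0R. \]
So the equalizer $\Phi\subset\Spec\pi_0R$ of $\mu$ and $\mu_g$ is the locus of
points that are fixed by $g$ and at which $g$ acts trivially on the formal
group. It contains the closed point.

At any geometric point of $\Phi$, the element $g$ gives an automorphism in $X$
that acts trivially on $\omega$, and it is nontrivial by Lemma~\ref{lem:local}.
Hence $\Phi$ has no points of characteristic zero, and its ideal contains some
$p^k$. Both $\mu$ and $\mu_g$ are retractions of the left unit, so this ideal is
$\mu(\ker\mu_g)$. We obtain $c\in\pi_0C$ with
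\[ \mu(c)=p^k,\qquad \mu_g(c)=0. \]

Now localize at $K(n)$. The rings $R$ and $C$ are Landweber exact, and $v_n$ is
a unit modulo $I_n$ in each of them. So the effect on $\pi_0$ is $I_n$-adic
completion \cite[\S2]{Hov}. The two maps $\pi_0L_{K(n)}C\to\kappa$ induced by
$\mu$ and $\mu_g$ factor through $\pi_0C/I_n$. They therefore agree, because
$\Phi$ contains the closed point. But by naturality of $\delta$, the $k$-fold
iterate $\delta^k(c)$ is sent by $\mu_g$ to zero and by $\mu$ to an integer
prime to $p$. This is a contradiction.
\end{proof}

\subsection{Homotopy colimits}
The following argument refines that of \cite[Theorem 4.14]{MM}. The new point is
that automorphisms which act trivially on $\omega$ occur only at bounded height,
even when $X$ has points of infinite height.

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
The spectra $P$ for which $\FF\mapsto\Gamma(\FF\otimes P)$ preserves colimits
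form a thick tensor-ideal $\II$. By the descent spectral sequence, $P\in\II$ if
the cohomology of the sheaves $\pi_t(\FF\otimes P)$ vanishes above a degree
independent of $\FF$. For Morava $E$-theory $E_n$ at any prime, the stack
\eqref{eq:isom} is a quasi-compact, quasi-separated algebraic space. So
$E_n\in\II$. The theorem of Hopkins and Ravenel, in the form
\cite[Corollary 4.8]{MM}, gives $L_nS^0\in\II$ for all $n$ and $p$.

Let $I'$ be the complement of the identity section in the inertia stack of $T$.
It is open and closed in the inertia stack, hence quasi-compact. By
representability, a geometric point of $I'$ gives a nontrivial strict
automorphism $g$ of finite order of a formal group. The characteristic is then a
prime $p$, and the order of $g$ is a power of $p$. The height is finite: the
endomorphism ring of $\widehat{\mathbb{G}}_a$ is a domain of characteristic $p$,
in which $g^{p^r}=1$ forces $g=1$. The orders of the automorphism groups of $X$
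are bounded, so only finitely many primes occur. Let $N$ be their product. Then
$T[1/N]$ is an algebraic space, and so $S^0[1/N]\in\II$.

Fix $p\mid N$. The loci of height at most $n$ form an increasing open cover of
$I'_{(p)}$, so one of them is all of it. For this $n$, let
$X^{>n}\subset X_{(p)}$ be the closed substack defined by $I_{n+1}$. Over it $T$
is an algebraic space, so $X^{>n}$ has finite cohomological dimension $d$.

Let $P$ be the fiber of $S^0_{(p)}\to L_nS^0$. On the complement of $X^{>n}$ in
$X_{(p)}$, the structure sheaf is $E_n$-local \cite[Lemma 4.10]{MM}, so
$\FF\otimes P$ vanishes there by the smash product theorem. Thus
$\pi_t(\FF\otimes P)$ is the filtered union of its subsheaves killed by powers
of $I_{n+1}$. Each of these is a finite extension of sheaves on $X^{>n}$, so
$\pi_t(\FF\otimes P)$ has no cohomology above degree $d$. Hence $P\in\II$, and
therefore $S^0_{(p)}\in\II$.

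Finally, the cofiber of $S^0\to S^0[1/N]$ is a finite sum of $p$-local spectra
with $p\mid N$. So $S^0\in\II$.
\end{proof}

\subsection{Base change over the global sections}
Suppose that $X\to M_{FG}$ is representable. Let $\xi\colon\Spec R\to\XX$ be a
map, with $R$ even periodic and Landweber exact. Then $R$ is an $A$-algebra, and
we put
\[ Y_R=Y(\OO\otimes_AR). \]
This stack is affine over \eqref{eq:isom}, so it is a quasi-compact,
quasi-separated algebraic space over $\pi_0R$. The map $\xi$ and the
multiplication $R\otimes_AR\to R$ define a section
\[ s\colon\Spec\pi_0R\to Y_R. \]
A chart $\Spec R'\to\XX$ gives an \'etale cover
$\Spec\pi_0(R'\otimes_AR)\to Y_R$. For an $R$-module $P$, base change of
$\xi^*(\FF\otimes_AP)$ along the multiplication shows that
\begin{equation}\label{eq:section}
\FF\otimes_AP=0\quad\Longrightarrow\quad\xi^*\FF\otimes_RP=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2) and (3)]
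Let $q\colon\Spec R\to\XX$ be a chart. We first show that $\XX$ is $0$-affine if
$Y_R$ is quasi-affine. Suppose that $\Gamma(\FF)=0$. Then
$\Gamma(\FF\otimes_AR)=0$ by part (1). The scheme $Y_R$ is covered by affine
non-vanishing loci of functions, so Lemma~\ref{lem:invert} gives
$\FF\otimes_AR=0$. By \eqref{eq:section}, $\FF=0$.

This proves (2), since $Y_R$ is affine over the quasi-affine scheme
\eqref{eq:isom}.

In (3), necessity is clear, so assume that $\Gamma$ is conservative on
$\OO\otimes H\Z$-modules. The map $\OO\otimes_AR\to q_*\OO$ is an equivalence on
global sections. By part (1) it remains so after smashing with $H\Z$, and
therefore it becomes an equivalence of sheaves.

The space $Y_R$ is separated, so $s$ is a closed immersion. Put
$C=R\otimes_AR$. The preimage of $s$ in $\Spec\pi_0C$ is
$\Spec\pi_0R\times_X\Spec\pi_0R$. If $f\in\pi_0C$ vanishes on it, then
$(q_*\OO)(\Spec R)[1/f]=0$, and hence $H\Z\otimes C[1/f]=0$. An $E_\infty$-ring
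with vanishing integral homology is zero \cite[Theorem A]{MNN}, so $f$ is
nilpotent. Thus $s$ is surjective, and $Y_R$ is affine by Chevalley's theorem.
\end{proof}

\subsection{Geometric points}
To treat non-separated stacks we compare $Y_R$ with the section $s$ one point at
a time. Write $E(L)$ for the Lubin--Tate theory of a formal group of height
$n\geq1$ over a perfect $\mathbb{F}_p$-algebra $L$. It is functorial in $L$ and
the formal group, and maps between Lubin--Tate theories of fields all arise in
this way \cite[\S5]{Ell2}.

We use the following form of the chromatic Nullstellensatz
\cite[Theorem 5.1]{BSY}. Every $K(n)$-local ring $C$ has a map to some $E(L)$
which detects nilpotence of maps between compact $K(n)$-local $C$-modules. In
particular, base change along it kills no nonzero compact module.

\begin{lemma}\label{lem:points}
Let $R$ be even periodic and Landweber exact, with $\pi_0R$ noetherian and local
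of residue characteristic $p>0$. Let $P$ be the Koszul complex of $R$ on
generators of the maximal ideal. If $C$ is an $R$-algebra with
$C\otimes_RP\neq0$, then there is a map $C\to E(L)$, with $L$ an algebraically
closed field, for which $\pi_0R\to\pi_0E(L)$ is local.
\end{lemma}

\begin{proof}
The height $n$ of the closed point is finite, because $\pi_0R$ is noetherian and
flat over $M_{FG}$. The ring $R$ is $E_n$-local, and $P$ is a perfect module on
which $I_n$ acts nilpotently. So $C\otimes_RP$ is a nonzero compact $K(n)$-local
module over $L_{K(n)}C$. We obtain a map $C\to E(L_0)$, with $L_0$ a perfect
algebra, such that $E(L_0)\otimes_RP\ne0$. The maximal ideal of $\pi_0R$
therefore generates a proper ideal of $\pi_0E(L_0)$. Choose a maximal ideal
containing it. This contains $I_n$, so it comes from a maximal ideal of $L_0$.
Take for $L$ an algebraic closure of the residue field.
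\end{proof}

For the rest of the section, suppose that $X$ is noetherian and that $\XX_\Q$ is
$0$-affine. All points of $X$ have finite height. By
Propositions~\ref{prop:faithful} and~\ref{prop:rep}, the map $X\to M_{FG}$ is
representable. So $\Gamma$ preserves colimits, and
$\Gamma(\XX_\Q,\OO)=A\otimes\Q$. Fix a chart $q\colon\Spec R\to\XX$.

\begin{proposition}\label{prop:fiber}
Let $E=E(L)$ with $L$ an algebraically closed field, and let $\Spec E\to\XX$ be
a map. Let $\mm\subset\pi_0E$ be the maximal ideal. For every $E$-algebra map
$\varphi\colon R\otimes_AE\to E$, the prime $\varphi^{-1}(\mm)$ lies over the
point $s(\mm)\in Y_E$.
\end{proposition}

\begin{proof}
Put $C=R\otimes_AE$. Let $\Lambda$ be the localization of $E$ at the nonzero
elements of $\pi_0E$; it is a rational periodic field. By \eqref{eq:push} for
$\XX_\Q$ and base change,
\[ C\otimes_E\Lambda=R\otimes_A\Lambda\simeq
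\Gamma(\Spec R\times_\XX\Spec\Lambda,\OO). \]
The fiber product is \'etale and quasi-compact over $\Lambda$. So
$\pi_0(C\otimes_E\Lambda)$ has finite dimension $d$ over the field
$\pi_0\Lambda$. For an algebraically closed extension $L'$ of $L$, the ring
$\pi_0E(L')$ is a domain containing $\pi_0E$. Hence there are at most $d$
homomorphisms of $\pi_0E$-algebras $\pi_0C\to\pi_0E(L')$.

Call a prime of $\pi_0C$ \emph{geometric} if it is the kernel of the map
$\pi_0C\to L'$ induced by an $E$-algebra map $C\to E(L')$, for some such $L'$.
Finitely many fields $L'$ embed in a common one, so there are at most $d$
geometric primes. Moreover, the image of $\pi_0C\to L'$ is $L$. Otherwise it
would contain an element transcendental over $L$, and the action of
$\Aut(L'/L)$ on $E(L')$ would produce infinitely many homomorphisms. So the
geometric primes are finitely many maximal ideals.

Let $K$ be the Koszul complex of $E$ on a regular system of parameters, so that
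$\pi_*K=L[u^{\pm1}]$. Each geometric prime is in the support of
$C\otimes_EK$, because $E(L')\otimes_EK\neq0$. Conversely, if $f\in\pi_0C$ lies
in all geometric primes, then $C[1/f]\otimes_EK=0$ by Lemma~\ref{lem:points}. So
the support of $C\otimes_EK$ is exactly the set of geometric primes.

It follows that $\OO\otimes_AK$ is supported on finitely many closed points of
$Y_E$. Its global sections are $K$, and $\pi_*K$ is an indecomposable
$\pi_*E$-module. By Lemma~\ref{lem:finite}, the support is a single point. This
point is $s(\mm)$, since the pullback of $\OO\otimes_AK$ along $s$ is $K\ne0$.
Thus every geometric prime lies over $s(\mm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
If $\XX$ is $0$-affine, then so is $\XX_\Q$, which is affine over it. For the
converse we keep the assumptions above. It remains to show that $\Gamma$ is
conservative.

Suppose that $\FF\neq0$ and $\Gamma(\FF)=0$. Then $\Gamma(\FF\otimes\Q)=0$, so
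$\FF\otimes\Q=0$. Choose a prime $\pp\subset\pi_0R$ that is minimal in the
support of $\pi_*(q^*\FF)$. Its residue characteristic is positive. Let $P$ be
the Koszul complex of $R_\pp$ on generators of $\pp$. The homotopy of
$(q^*\FF)_\pp$ is nonzero and $\pp$-power torsion, so
$q^*\FF\otimes_RP\neq0$. By \eqref{eq:section}, the sheaf
\[ \GG=\FF\otimes_AP \]
is nonzero, while $\Gamma(\GG)=\Gamma(\FF)\otimes_AP=0$. We will show that $\GG$
is supported at one closed point of $Y=Y_{R_\pp}$. This contradicts
Lemma~\ref{lem:finite} and completes the proof.

Put $y=s(\pp)\in Y$ and $C=R\otimes_AR_\pp$. The points of $\Spec\pi_0C$ over
$y$ come from $\Spec\pi_0R\times_X\Spec\kappa(\pp)$, which is finite \'etale
over the residue field $\kappa(\pp)$. They are therefore finitely many maximal
ideals, and $y$ is closed. Let $f\in\pi_0C$ lie in all of them. It suffices to
show that $C[1/f]\otimes_{R_\pp}P=0$.

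If this fails, Lemma~\ref{lem:points} gives a map
$\psi\colon C[1/f]\to E=E(L)$ for which $\pi_0R_\pp\to\pi_0E$ is local. Consider
the point $\Spec E\to\Spec R_\pp\to\XX$. The map $\psi$ extends to an
$E$-algebra map
\[ \varphi\colon R\otimes_AE=C\otimes_{R_\pp}E\to E. \]
By Proposition~\ref{prop:fiber}, $\varphi^{-1}(\mm)$ lies over $s(\mm)\in Y_E$,
and $s(\mm)$ maps to $y$ under $Y_E\to Y$. So the preimage of $\mm$ in $\pi_0C$
lies over $y$ and contains $f$. This is impossible, since $\psi(f)$ is a unit.
\end{proof}

\section{Applications and examples}\label{sec:applications}

In practice it is often enough to use the following case of the Main Theorem.

\begin{corollary}\label{cor:qa}
If $X$ is noetherian and $X_\Q\to B\Gm$ is quasi-affine, then $\XX$ is
$0$-affine.
\end{corollary}

\begin{proof}
Let $Z\subset X_\Q$ be an integral closed substack. Then $T_Z=T\times_XZ$ is
open in $\Spec H^0(T_Z,\mathcal{O})$, and the ideal of the complement is graded
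and nonzero. A nonzero homogeneous element of this ideal is a section as in
Definition~\ref{def:pa}.
\end{proof}

For the compactified moduli stack $\mellc$ of elliptic curves, $T_\Q$ is the
punctured plane with coordinates $c_4,c_6$. So the $0$-affineness theorem for
$\Tmf$ \cite[Theorem 7.2]{MM} needs no analysis at the primes $2$ and $3$.

\subsection{Galois extensions}
Let a finite group $G$ act on a $0$-affine even periodic refinement $\YY$, with
global sections $R$. Then $R^{hG}\to R$ is a faithful $G$-Galois extension if
and only if $\YY/G$ is $0$-affine. One direction is \cite[Theorem 5.8]{MM}. The
other follows from Galois descent, $\Mod(R^{hG})\simeq\Mod(R)^{hG}$; see
\cite{Mat16}.

\begin{corollary}
Let $G$ act on an even periodic, Landweber exact ring $R$ with $\pi_0R$
noetherian. Then $R^{hG}\to R$ is a faithful $G$-Galois extension if and only if
$G$ acts freely on $\Spec(\pi_*R\otimes\Q)$.
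\end{corollary}

\begin{proof}
For $X=[\Spec\pi_0R/G]$ we have $T_\Q=[\Spec(\pi_*R\otimes\Q)/G]$. If the action
is free, then $T_\Q$ is affine and Corollary~\ref{cor:qa} applies. If $\XX$ is
$0$-affine, then $T_\Q$ is an algebraic space by the Main Theorem, so the action
is free.
\end{proof}

The same reasoning determines the Galois extensions among the quotients of
$\Tmf(n)$, the ring of sections of the Hill--Lawson refinement \cite{HL} of the
compactified moduli stack $\mellc(n)$ with full level $n$ structure.

\begin{corollary}
Let $H\subset GL_2(\Z/n)$ be a subgroup. Then $\Tmf(n)^{hH}\to\Tmf(n)$ is a
faithful $H$-Galois extension if and only if no nontrivial element of $H$ is
conjugate in $GL_2(\Z/n)$ to a matrix
$\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$.
\end{corollary}

\begin{proof}
Put $X=[\mellc(n)/H]$. In characteristic zero, the automorphisms of a smooth
elliptic curve act faithfully on $\omega$. For a N\'eron $n$-gon the kernel of
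the action is $\mu_n$, which acts on the $n$-torsion through the matrices above
in a suitable basis \cite[II.1.10]{DR}. So the condition on $H$ says that the
automorphism groups of $X_\Q$ act faithfully on $\omega$. This is necessary for
$0$-affineness. If it holds, then $X_\Q\to(\mellc)_\Q$ is representable, proper
and quasi-finite, hence finite, and Corollary~\ref{cor:qa} applies. The case
$H=1$ shows that the refinement of $\mellc(n)$ is itself $0$-affine, so the
criterion at the start of this subsection gives the result.
\end{proof}

\subsection{Examples and non-examples}

\begin{example}\label{ex:toric}
Let $X$ be the blowup of $\mathbb{A}^2_\Z$ along the origin, with one of the two
torus-fixed sections of the exceptional divisor removed. Over a field, this
example is due to de Jong; see \cite{IO,JS}. It is a smooth separated toric
scheme, and gluing monoid algebras over $KU$ gives a refinement with $\omega$
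trivial.

An integral closed subscheme of $X_\Q$ either lies in the remaining exceptional
curve, which is an affine line, or meets the affine open set where one of the
two coordinates is nonzero. So $\XX$ is $0$-affine. But all functions on $X_\Q$
are constant on the exceptional curve, so $X\to M_{FG}$ is not quasi-affine.
\end{example}

\begin{example}\label{ex:sphere}
Let $R=KU^{S^2}$, so that $\pi_0R=\Z[\epsilon]/(\epsilon^2)$. The antipodal map
and a reflection of $S^2$ define two actions of $C_2$ on $R$. Both send
$\epsilon$ to $-\epsilon$, and they give two refinements of the same map
$[\Spec\pi_0R/C_2]\to M_{FG}$. By the Main Theorem, neither is $0$-affine.

For the antipodal action, $\Gamma=(-)^{hC_2}$ preserves colimits. Indeed, every
equivariant $R$-module $M$ is a retract of $M^{S^2}$, and $S^2$ is a finite free
$C_2$-complex. For the reflection, a fixed point gives a ring map
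$R^{tC_2}\to KU^{tC_2}$ to the nonzero Tate spectrum of the trivial action. So
$\Gamma$ does not preserve colimits, by \cite[Example 5.9]{MM}. Thus, unlike
$0$-affineness, preservation of colimits is not determined by the map
$X\to M_{FG}$.
\end{example}

\begin{example}
The hypothesis on the diagonal cannot be dropped. Let $p$ be odd, and let $G$ be
the non-separated \'etale group scheme over $\Z_{(p)}$ with trivial generic
fiber and special fiber $C_2$. The stack $X=BG$ is \'etale over
$\Spec\Z_{(p)}$, so it inherits a refinement from $KU_{(p)}$. Here
$X_\Q=\Spec\Q$, so condition (3) of the Main Theorem holds. But the sheaf
$KU/p$, twisted by the sign character of the special fiber, is nonzero and has
vanishing global sections.
\end{example}

\end{document}
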